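\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\tm}{T_{\max}}

\begin{document}
\title{A short proof of blow-up below the critical exponent\\ in a flux-limited Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The chemotaxis system
\[
 \left\{\begin{array}{l}
 u_t=\Delta u-\nabla\cdot\big(uf(|\nabla v|^2)\nabla v\big),\\[1mm]
 0=\Delta v-\mu+u,\qquad \mu=\frac1{|\Omega|}\io u,
 \end{array}\right.
\]
is studied under Neumann conditions in a ball $\Omega\subset\R^n$, with $f(\xi)\ge k_f(1+\xi)^{-\alpha}$ for some $k_f>0$. A theorem of Winkler states that if $n\ge3$ and
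\[
 0<\alpha<\frac{n-2}{2(n-1)},
\]
then suitably concentrated radial initial data lead to finite-time blow-up.

\smallskip\noindent
We give an elementary proof of about one page, based on one integration by parts in a truncated second moment. No comparison principle is used, and one of the original hypotheses on the initial data can be dropped. The argument also bounds the blow-up time, and at the critical exponent it yields blow-up above an explicit mass.
\end{abstract}

\section{Introduction}\label{intro}

This note deals with the formation of singularities in the system
\begin{equation}\label{sys}
 \left\{\begin{array}{l}
 u_t=\Delta u-\nabla\cdot\big(uf(|\nabla v|^2)\nabla v\big),\\[1mm]
 0=\Delta v-\mu+u,\qquad \io v=0,\qquad \mu=\frac1{|\Omega|}\io u,
 \end{array}\right.
\end{equation}
in which cells of density $u$ move up the gradient of a signal $v$ that they secrete. For $f\equiv1$ this is the simplification of the Keller-Segel model \cite{KS} for which J\"ager and Luckhaus \cite{JL} proved blow-up. The choice $f(\xi)=(1+\xi)^{-\alpha}$ with $\alpha>0$ weakens the response to steep gradients. Winkler \cite{Win} showed that in dimensions $n\ge3$ the number
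\[
 \alpha_c:=\frac{n-2}{2(n-1)}
\]
is critical for this family: all solutions are bounded if $\alpha>\alpha_c$, while many radial solutions blow up if $0<\alpha<\alpha_c$. Our purpose is to give a simple proof of the blow-up statement.

\medskip\noindent
{\bf Known approaches to blow-up under flux limitation.}\quad
The proof in \cite{Win} first applies a comparison principle to fix the sign of the radial derivative of $v$. It then studies a moment with a singular weight, whose exponent has to be adjusted so that several error terms can be absorbed. A second method is the construction of exploding subsolutions. It is used in \cite{Tello} when $f$ is a pure power, and in \cite{ZL} for a quasilinear model with indirect signal production. Further results on (\ref{sys}) and its variants can be found in \cite{Koh,ML,MVY}.

Our argument belongs to the older family of second moment methods (see \cite{Nagai95,Nagai01}), and two works are particularly close to it. Biler, Karch and Zienkiewicz \cite{BKZ} treat the case $f\equiv1$ in $\R^n$. They localize the moment to a ball and bound the drift from below by an exact derivative of a power of the accumulated mass. Mao, Wang and Yan \cite{MWY} treat the critical power $f(\xi)=\xi^{-\alpha_c}$ in the unit ball, with the signal equation $0=\Delta v+u$ and a Dirichlet condition for $v$. In that model the drift term in the evolution of the full second moment can be integrated exactly.

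Lemma \ref{lem_odi} below is the computation of \cite{MWY}, localized in the spirit of \cite{BKZ}. What we add is the observation that for $\alpha<\alpha_c$ the drift velocity dominates an {\em arbitrarily large multiple of the critical one, up to an additive constant}. This constant takes care of both the term $\mu$ and the behavior of $f$ at small gradients, and it is harmless on a small ball.

\medskip\noindent
{\bf Main results.}\quad
We write $B_r:=B_r(0)\subset\R^n$ and $\omega_n:=|\partial B_1|$. In $\Omega=B_R$, where $n\ge2$ and $R>0$, we consider (\ref{sys}) together with
\begin{equation}\label{bc}
 \frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0\quad\mbox{on }\partial\Omega,
 \qquad u(\cdot,0)=u_0\quad\mbox{in }\Omega.
\end{equation}
We assume that for some $k_f>0$ and $\alpha\in\R$,
\begin{equation}\label{f}
 f\in C^2([0,\infty))\qquad\mbox{and}\qquad f(\xi)\ge k_f(1+\xi)^{-\alpha}\quad\mbox{for all }\xi\ge0,
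\end{equation}
and that
\begin{equation}\label{init}
 u_0\in C^0(\bom)\mbox{ is nonnegative and radially symmetric, with }\ \frac1{|\Omega|}\io u_0=\mu>0.
\end{equation}
The solution $(u,v)$ and its maximal existence time $\tm$ are those of Proposition \ref{prop_loc}.

\begin{theo}\label{main}
Let (\ref{f}) hold with $\alpha<\alpha_c$, and let $\mu>0$ and $\theta\in(0,1]$. Then there is $R_0\in(0,R)$, depending only on $n,R,f,\mu$ and $\theta$, such that for every $u_0$ satisfying (\ref{init}) and
\begin{equation}\label{conc}
 \int_{B_{R_0}}u_0\ge\theta\io u_0,
\end{equation}
the solution of (\ref{sys})--(\ref{bc}) satisfies
\[
 \tm\le 2R_0^2\ln\frac2\theta
 \qquad\mbox{and}\qquad
 \limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty.
\]
\end{theo}

\noindent{\bf Remark.}\quad
This contains \cite[Theorem 1.1]{Win}, which concerns $n\ge3$ and $0<\alpha<\alpha_c$. Indeed, the concentration hypothesis made there,
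\[
 \frac1{|B_{R_0}|}\int_{B_{R_0}}u_0\ge\frac\mu2\Big(\frac R{R_0}\Big)^n,
\]
is (\ref{conc}) with $\theta=\frac12$. The additional hypothesis of \cite{Win}, that the mean of $u_0$ over $B_r$ be at least $\mu$ for every $r\in(0,R)$, is not needed.

\medskip
A different choice of constants in the same argument covers the critical exponent.

\begin{prop}\label{crit}
Let (\ref{f}) hold with $\alpha=\alpha_c$, and let $\mu$ and $m$ be such that
\[
 \mu|\Omega|\ge m>m_c:=\omega_n\Big(\frac{n^2}{(n-1)k_f}\Big)^{n-1}.
\]
Then there is $R_0\in(0,R)$ such that $\tm<\infty$ for every $u_0$ satisfying (\ref{init}) and $\int_{B_{R_0}}u_0\ge m$.
\end{prop}

The case $\alpha=\alpha_c$ was left open in \cite{Win}, but blow-up for large mass has since been obtained there by Zhang et al., according to the introduction of \cite{ZL}. We include Proposition \ref{crit} because it takes only a few lines and gives an explicit constant. For $k_f=1$, the number $m_c$ is the sharp threshold found in \cite{MWY} for the model considered there, and it equals $8\pi$ if $n=2$. We do not address its optimality for (\ref{sys}).

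\section{Local solutions and the accumulated density}\label{sect2}

We recall the standard local theory, in the form recorded in \cite[Proposition 2.1]{Win}; see \cite{CW,DW} for the underlying fixed point argument. It defines the solution to which the blow-up theorem refers, both in \cite{Win} and here, and it is the only result that we quote without proof.

\begin{prop}\label{prop_loc}
Let $f\in C^2([0,\infty))$ and assume (\ref{init}). Then (\ref{sys})--(\ref{bc}) has a unique maximal classical solution, defined up to a time $\tm\in(0,\infty]$, with
\begin{align*}
 u&\in C^0(\bom\times[0,\tm))\cap C^{2,1}(\bom\times(0,\tm)),\\
 v&\in\textstyle\bigcap_{q>n}L^\infty_{loc}([0,\tm);W^{1,q}(\Omega))\cap C^{2,0}(\bom\times(0,\tm)).
\end{align*}
Both components are radially symmetric, $u$ is nonnegative, and
\begin{equation}\label{ext}
 \tm<\infty\quad\mbox{implies}\quad\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty.
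\end{equation}
\end{prop}

With $r=|x|$, we introduce the accumulated density (as in \cite{JL}) and the inward signal gradient,
\[
 w(r,t):=\int_0^r s^{n-1}u(s,t)\,ds
 \qquad\mbox{and}\qquad
 g(r,t):=-v_r(r,t).
\]
Then $w(0,t)=0$ and $w_r=r^{n-1}u\ge0$. Integrating the two equations in (\ref{sys}) over $B_r$ gives
\begin{equation}\label{weq}
 w_t=r^{n-1}u_r+g f(g^2)\,w_r
 \qquad\mbox{and}\qquad
 g=r^{1-n}w-\frac{\mu r}{n}
\end{equation}
for $r\in(0,R]$ and $t\in(0,\tm)$. By (\ref{bc}) we have $w_t(R,t)=0$, so that
\begin{equation}\label{M}
 0\le w(r,t)\le w(R,t)=M:=\frac{\mu R^n}{n}=\frac1{\omega_n}\io u_0 .
\end{equation}

\section{Blow-up for $\alpha<\alpha_c$. Proof of Theorem \ref{main}}\label{sect3}

\subsection{A differential inequality for a truncated second moment}

For $\rho\in(0,R]$ we let
\[
 \phi(t):=\frac2{\rho^2}\int_0^\rho r\,w(r,t)\,dr,\qquad t\in[0,\tm),
\]
which equals $\frac1{\omega_n}\int_{B_\rho}(1-|x|^2/\rho^2)\,u(x,t)\,dx$. This function is continuous on $[0,\tm)$ and continuously differentiable on $(0,\tm)$. Since it is a weighted average of the nondecreasing function $w(\cdot,t)$ over $(0,\rho)$, we have
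\begin{equation}\label{avg}
 (1-\eta^2)\,w(\eta\rho,t)\le\phi(t)\le w(\rho,t)\le M
 \qquad\mbox{for all }\eta\in(0,1).
\end{equation}
The function $f$ will enter only through an inequality of the form
\begin{equation}\label{H}
 \sigma f(\sigma^2)\ge K(\sigma+a)^{\frac1{n-1}}-C
 \quad\mbox{for all }\sigma\ge-a,
 \qquad\mbox{where }a:=\frac{\mu R}{n}.
\end{equation}

\begin{lem}\label{lem_odi}
Assume (\ref{init}), and let (\ref{H}) hold with some $K>0$ and $C>0$. For $\rho\in(0,R]$ and $y\ge0$, put
\[
 F(y):=\frac{n-1}{n}\,K\,y^{\frac1{n-1}}-n-C\rho.
\]
Then
\begin{equation}\label{odi}
 \phi'(t)\ge\frac2{\rho^2}\,w(\rho,t)\,F\big(w(\rho,t)\big)
 \qquad\mbox{for all }t\in(0,\tm).
\end{equation}
\end{lem}

\begin{proof}
By (\ref{weq}) we have $g+a\ge r^{1-n}w\ge0$. Hence (\ref{H}) applies to $\sigma=g$ and shows that
\[
 r\,gf(g^2)\ge Kr\,(r^{1-n}w)^{\frac1{n-1}}-Cr\ge Kw^{\frac1{n-1}}-C\rho
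 \qquad\mbox{for }0<r\le\rho.
\]
Using (\ref{weq}), the inequality $w_r\ge0$ and an integration by parts, we obtain
\begin{align*}
 \frac{\rho^2}2\,\phi'(t)
 &=\int_0^\rho r^nu_r\,dr+\int_0^\rho r\,gf(g^2)\,w_r\,dr\\
 &\ge\rho^nu(\rho,t)-n\,w(\rho,t)+\int_0^\rho\big(Kw^{\frac1{n-1}}-C\rho\big)\,w_r\,dr\\
 &=\rho^nu(\rho,t)+w(\rho,t)\,F\big(w(\rho,t)\big).
\end{align*}
Since $u\ge0$, this proves (\ref{odi}).
\end{proof}

As $\phi$ is bounded, the inequality (\ref{odi}) limits the existence time as soon as $F(\phi(0))$ is positive.

\begin{lem}\label{lem_time}
In the situation of Lemma \ref{lem_odi}, suppose that $F(\phi(0))\ge\delta>0$. Then
\[
 \tm\le\frac{\rho^2}{2\delta}\,\ln\frac{M}{\phi(0)}.
\]
\end{lem}

\begin{proof}
Note that $\phi(0)>0$, because $F(0)<0$. Let $[0,T)$ be the largest subinterval of $[0,\tm)$ of this form on which $F(\phi)>0$. Since $F$ is increasing and $\phi(t)\le w(\rho,t)$, (\ref{odi}) gives
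\[
 \phi'\ge\frac2{\rho^2}\,\phi\,F(\phi)>0\qquad\mbox{on }(0,T).
\]
Thus $F(\phi)\ge\delta$ on $[0,T)$, and so $T=\tm$ by continuity. It follows that $\phi(0)\,e^{2\delta t/\rho^2}\le\phi(t)\le M$ for all $t\in[0,\tm)$, which is the claim.
\end{proof}

\subsection{Choice of the constants. Proof of Theorem \ref{main}}

It remains to observe that for $\alpha<\alpha_c$ the constant $K$ in (\ref{H}) may be as large as we wish.

\begin{proof}[Proof of Theorem \ref{main}]
Define $K>0$ by
\[
 \frac{n-1}{n}\,K\Big(\frac{\theta M}{2}\Big)^{\frac1{n-1}}=n+2.
\]
The assumption $\alpha<\alpha_c$ means that $1-2\alpha>\frac1{n-1}$. By (\ref{f}), the continuous function
\begin{equation}\label{diff}
 [-a,\infty)\ni\sigma\mapsto K(\sigma+a)^{\frac1{n-1}}-\sigma f(\sigma^2)
\end{equation}
is therefore negative for large $\sigma$, and hence bounded above by some $C>0$. This is (\ref{H}). We now set
\[
 \rho:=\min\Big\{R,\frac1C\Big\}\qquad\mbox{and}\qquad R_0:=\frac\rho2,
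\]
noting that none of these constants depends on $u_0$ except through $\mu$.

If $u_0$ satisfies (\ref{init}) and (\ref{conc}), then $w(R_0,0)\ge\theta M$, and (\ref{avg}) with $\eta=\frac12$ yields $\phi(0)\ge\frac34\theta M\ge\frac12\theta M$. Consequently
\[
 F(\phi(0))\ge(n+2)-n-C\rho\ge1.
\]
Lemma \ref{lem_time} with $\delta=1$ gives $\tm\le\frac{\rho^2}2\ln\frac2\theta=2R_0^2\ln\frac2\theta$, and (\ref{ext}) completes the proof.
\end{proof}

\section{Blow-up for $\alpha=\alpha_c$. Proof of Proposition \ref{crit}}\label{sect4}

At the critical exponent, (\ref{H}) is still available for every $K<k_f$.

\begin{proof}[Proof of Proposition \ref{crit}]
The condition $m>m_c$ is equivalent to $\frac{n-1}nk_f(m/\omega_n)^{\frac1{n-1}}>n$. We can thus pick $K\in(0,k_f)$ and $\eta\in(0,1)$ such that
\[
 2\delta:=\frac{n-1}{n}\,K\Big(\frac{(1-\eta^2)m}{\omega_n}\Big)^{\frac1{n-1}}-n>0.
\]
Since $1-2\alpha_c=\frac1{n-1}$ and $K<k_f$, the function in (\ref{diff}) is again negative for large $\sigma$, so that (\ref{H}) holds with some $C>0$. Let $\rho:=\min\{R,\delta/C\}$ and $R_0:=\eta\rho$. If $\int_{B_{R_0}}u_0\ge m$, then $\phi(0)\ge(1-\eta^2)m/\omega_n$ by (\ref{avg}). Hence $F(\phi(0))\ge2\delta-C\rho\ge\delta$, and Lemma \ref{lem_time} shows that $\tm<\infty$.
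\end{proof}

\end{document}
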